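\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\SFH}{SFH}
\newcommand{\HFL}{\widehat{\mathrm{HFL}}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\newtheorem{THE}{Theorem}[section]
\newtheorem{CO}[THE]{Corollary}
\newtheorem{LE}[THE]{Lemma}
\newtheorem{PR}[THE]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[THE]{Definition}
\newtheorem{eg}[THE]{Example}
\numberwithin{equation}{section}

\title{Basepoints, annuli and non-split links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the link Floer homology of a non-split link in $S^3$ with $l\ge 2$ components has dimension at least $4^{b_1(Y)}$, where $Y$ is any Dehn surgery on the link. In particular the dimension is at least $4^l$ when the linking numbers vanish. The proof removes a Clifford module from twisted link Floer homology and estimates the remaining factor on the faces of the dual Thurston polytope.
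\end{abstract}

\maketitle

\section{Introduction}

The total dimension of link Floer homology \cite{OS-link} is enough to recognize several simple links. In this paper we ask how small this dimension can be for a non-split link with many components.

Given a link $L$ in $S^3$, let $\HFL(L)$ be its link Floer homology with coefficients in $\mathbb{F}=\mathbb{Z}/2$. Our main result is the following inequality.

\begin{THE}\label{main}
Suppose $L$ is a non-split link in $S^3$ with $l\ge 2$ components and $Y$ is obtained by Dehn surgery on $L$. Then
\begin{equation*}
\dim_{\mathbb{F}}\HFL(L)\ge 4^{\,b_1(Y)}.
\end{equation*}
\end{THE}

All slopes are allowed here, including meridians. Since $b_1(Y)$ is the nullity of a linking matrix, suitable choices of slopes give the following.

\begin{CO}\label{cor}
Suppose $L$ is a non-split link with $l\ge 2$ components.
\begin{enumerate}
\item If all the linking numbers of $L$ are zero, then $\dim\HFL(L)\ge 4^l$.
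\item If the linking numbers of some sublink with $l-1$ components are all zero, or if the linking numbers of $L$ are all equal, then $\dim\HFL(L)\ge 4^{l-1}$.
\end{enumerate}
\end{CO}

\begin{eg}
An unknot together with $l-1$ of its meridians is a connected sum of $l-1$ Hopf links, so its link Floer homology has dimension $4^{l-1}$. Hence Theorem \ref{main} and Corollary \ref{cor}(2) are sharp for every $l$. The dimensions for the Whitehead link and the Borromean rings are $16$ and $64$, so these two links attain the bound in Corollary \ref{cor}(1). The hypotheses are needed: the unlink has dimension $2^{l-1}$ and the trefoil has dimension $3$.
\end{eg}

Every link satisfies $\dim\HFL(L)\ge 2^{l-1}$, and Ni showed that equality holds only for the unlink \cite{Ni}. Kim classified the links with the next smallest dimension \cite{Kim}. Further rank bounds were found by Binns and Dey \cite{BD}, and Wang showed that the module structure of $\HFL(L)$ detects split links \cite{Wang}. The published lower bounds we know for arbitrary non-split links grow exponentially with base $2$.

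The base $4$ is suggested by the Euler characteristic. One has
\begin{equation*}
\dim\HFL(L)\ge 2^{l-1}\det(L),
\end{equation*}
and $\det(L)$ is divisible by $2^{l-1}$. Therefore
\begin{equation}\label{expected}
\dim\HFL(L)\ge 4^{l-1}
\end{equation}
whenever $\det(L)\neq 0$. This argument says nothing about slice links or boundary links, whose Alexander polynomials vanish. Corollary \ref{cor}(1) applies to all such links that are non-split, and to all non-trivial Brunnian links with at least three components. We do not prove \eqref{expected} for every non-split link. Theorem \ref{main} gives it for the links that have a surgery with $b_1\ge l-1$.

Let $X$ be the exterior of $L$, with boundary tori $T_1,\dots,T_l$. We say that a class in $H^1(X)$ \emph{vanishes on} $T_j$ if it restricts to zero in $H^1(T_j)$. The order of the components plays no role in the next definition.

\begin{DEF}\label{system}
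A \emph{separating system} of length $k\ge 0$ is a tuple $(b;a_1,\dots,a_k)$ of classes in $H^1(X;\mathbb{Z})$ such that
\begin{enumerate}
\item $b\neq 0$, and $b$ vanishes on $T_1,\dots,T_k$;
\item for $i,j\le k$, the class $a_j$ vanishes on $T_i$ if and only if $i\neq j$;
\item if $m>k$ and $b$ vanishes on $T_m$, then every $a_j$ vanishes on $T_m$.
\end{enumerate}
\end{DEF}

Write $x$ for the Thurston norm \cite{Thurston} on $H^1(X)\cong H_2(X,\partial X)$.

\begin{THE}\label{system-bound}
Suppose $L$ is a non-split link with $l\ge 2$ components and $(b;a_1,\dots,a_k)$ is a separating system. Then $\dim\HFL(L)\ge 2^{l+k}$. If moreover $x(b)>0$, then $\dim\HFL(L)\ge 2^{l+k+1}$.
\end{THE}

The two factors $2^l$ and $2^k$ have different origins. With twisted coefficients, the basepoint maps make link Floer homology into a module over a Clifford algebra, which splits off a factor of dimension $2^l$. The support of the remaining factor spans a copy of the dual Thurston polytope. Each $a_j$ then either separates a face of this polytope into two smaller faces, or produces an annulus from $T_j$ to a norm-minimizing surface. Both alternatives contribute a factor of $2$.

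The basepoint maps are those studied by Zemke \cite{Zemke}. They give a Clifford action without any twisting when a component carries extra basepoints, see Baldwin, Levine and Sarkar \cite{BLS}. The use of opposite faces to double a rank bound, and of cut-and-paste when the two faces coincide, comes from Juh\'asz \cite{J-polytope}, who works with sutured manifolds having $H_2=0$. The behaviour of norm-minimizing surfaces along a face of the Thurston ball is also studied by Agol and Zhang \cite{AZ}. Theorem \ref{main} follows from Theorem \ref{system-bound} by linear algebra.

\section{Twisted sutured Floer homology}\label{s-review}

This section collects the facts we need about sutured Floer homology \cite{J-sutured,J-decomposition}.

Let $(M,\gamma)$ be a balanced sutured manifold and $\omega:H_2(M;\mathbb{Z})\to\mathbb{Z}$ be a homomorphism. In an admissible Heegaard diagram, the periodic domains form a copy of $H_2(M;\mathbb{Z})$, which is a direct summand of the free abelian group generated by all the regions. Extend $\omega$ to this larger group and count a holomorphic disk with domain $D$ with weight $t^{\omega(D)}$. The homology of the resulting complex over the field $\mathbb{K}=\mathbb{F}(t)$ is the twisted sutured Floer homology
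\begin{equation*}
\SFH_\omega(M,\gamma)=\bigoplus_{\mathfrak{s}\in\Spinc(M,\gamma)}\SFH_\omega(M,\gamma,\mathfrak{s}),
\end{equation*}
see \cite{GH}. It takes disjoint unions to tensor products, and it has the same graded Euler characteristic as $\SFH(M,\gamma)$. Setting $t=1$ cannot increase the rank of the differential, so
\begin{equation}\label{semicontinuity}
\dim_{\mathbb{K}}\SFH_\omega(M,\gamma,\mathfrak{s})\le\dim_{\mathbb{F}}\SFH(M,\gamma,\mathfrak{s}).
\end{equation}
We also write $\omega$ for its restriction to a submanifold.

A decomposing surface $S$ is \emph{nice} if it has no closed components and, for each component $V$ of $R(\gamma)$, the closed components of $S\cap V$ are parallel, coherently oriented and boundary-coherent. The last condition holds automatically for curves that are non-zero in $H_1(V)$.

\begin{PR}[\cite{J-decomposition,GH}]\label{decomposition}
If $(M',\gamma')$ is obtained by decomposing $(M,\gamma)$ along a nice surface $S$, then
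\begin{equation*}
\SFH_\omega(M',\gamma')\cong\bigoplus_{\mathfrak{s}\in O_S}\SFH_\omega(M,\gamma,\mathfrak{s}),
\end{equation*}
where $O_S$ is the set of $\Spinc$ structures that are outer with respect to $S$. If $(M,\gamma)$ is taut, then $\SFH_\omega(M,\gamma)\neq 0$.
\end{PR}

Without twisting these are Theorems 1.3 and 1.4 of \cite{J-decomposition}, and the same proofs apply. The isomorphism in \cite[Section 7]{J-decomposition} is an isomorphism of chain complexes induced by a map of Heegaard surfaces. It matches the domains counted by the two differentials, and on periodic domains it is the map $H_2(M')\to H_2(M)$. Hence it respects the weights. The second statement follows because a taut balanced sutured manifold can be reduced to a product by decompositions along nice surfaces \cite[Theorem 8.2]{J-decomposition}.

From now on $L$ is non-split and $l\ge 2$. Then $X$ is irreducible and $\partial X$ is incompressible. The boundary map $H_2(X,\partial X)\to H_1(\partial X)$ is injective, so closed surfaces represent zero in $H_2(X,\partial X)$. Let $\mu_j$ be the meridian on $T_j$, and let $\gamma_L$ consist of two meridional sutures on each $T_j$. By \cite[Proposition 9.2]{J-sutured} we have $\SFH(X,\gamma_L)\cong\HFL(L)$.

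The Alexander multigrading identifies $\Spinc(X,\gamma_L)$ with an affine lattice in $H_1(X;\mathbb{R})$. Let $\Pi_L$ be the convex hull of the support of $\HFL(L)$. It is symmetric about the origin, and the theorem of Ozsv\'ath and Szab\'o \cite[Theorem 1.1]{OS-norm} says that
\begin{equation}\label{OS}
-2\min_{\Pi_L}h=x(h)+\sum_{j=1}^l|h(\mu_j)|,\qquad h\in H^1(X;\mathbb{R}).
\end{equation}

\begin{DEF}
A properly embedded oriented surface $\Sigma\subset X$ is \emph{standard} if it has no closed components, its boundary curves on each $T_j$ are essential and coherently oriented, and $-\chi(\Sigma)=x([\Sigma])$.
\end{DEF}

\begin{LE}\label{standard}
Every non-zero class in $H^1(X;\mathbb{Z})$ is dual to a standard surface, and every standard surface is incompressible. A non-zero real class that vanishes on all the boundary tori but one has positive norm.
\end{LE}

\begin{proof}
Start with a norm-minimizing surface. Cap off its inessential boundary curves, join adjacent boundary curves of opposite orientations by annuli, and discard the closed components. No disks remain because $\partial X$ is incompressible, so the result is standard. Compressing a standard surface would raise $\chi$ without creating a sphere or a disk, which is impossible.

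If a class vanishes on $T_i$ for all $i\neq j$, then it is a multiple of the class $e_j$ defined by $e_j(\mu_i)=\delta_{ij}$. A standard surface for $e_j$ then has exactly one boundary curve. It is not a disk, so $x(e_j)\ge 1$.
\end{proof}

Given a standard surface $\Sigma$, we place the sutures so that they meet $\partial\Sigma$ minimally. If $\Sigma\cap T_j$ consists of meridians, we place both sutures of $T_j$ in a single component of $T_j\setminus\partial\Sigma$, which may be chosen freely. Then $\Sigma$ and $-\Sigma$ are nice. Let $X_\Sigma$ be the sutured manifold obtained by decomposing $(X,\gamma_L)$ along $\Sigma$.

\begin{PR}\label{extreme}
Suppose $\Sigma$ is a standard surface dual to $h\neq 0$. For every $\omega$, the group $\SFH_\omega(X_\Sigma)$ is non-zero, and it is isomorphic to the part of $\SFH_\omega(X,\gamma_L)$ on which $h$ takes the value $\min_{\Pi_L}h$. Consequently the support of $\SFH_\omega(X,\gamma_L)$ has convex hull $\Pi_L$.
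\end{PR}

\begin{proof}
Fix a boundary trivialization, so that each $\mathfrak{s}$ has a relative Chern class $c_1(\mathfrak{s})$. Up to a constant it is twice the Alexander multigrading. For $S=\pm\Sigma$ put
\begin{equation*}
c(S)=\chi(S)-\sum_j|h(\mu_j)|-r(S),
\end{equation*}
where $r(S)$ is the rotation number of $\partial S$ in the trivialization. We have $r(-\Sigma)=-r(\Sigma)$. By \cite[Lemmas 3.9 and 3.10]{J-decomposition}, $\mathfrak{s}$ lies in $O_S$ exactly when $\langle c_1(\mathfrak{s}),[S]\rangle=c(S)$. By the adjunction inequality \cite[Theorem 4.1]{J-polytope}, every $\mathfrak{s}$ in the support of $\HFL(L)$ satisfies
\begin{equation*}
c(\Sigma)\le\langle c_1(\mathfrak{s}),[\Sigma]\rangle\le -c(-\Sigma).
\end{equation*}
This interval has length $2x(h)+2\sum_j|h(\mu_j)|$, so both of its ends are attained by \eqref{OS}. Thus $O_\Sigma$ is the level set $h=\min_{\Pi_L}h$, and the isomorphism follows from Proposition \ref{decomposition}.

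In particular the untwisted group $\SFH(X_\Sigma)$ is non-zero. The manifold $X_\Sigma$ is irreducible, so it is taut by \cite[Proposition 9.18]{J-sutured}. Hence $\SFH_\omega(X_\Sigma)\neq 0$. Finally, the twisted support lies in $\Pi_L$ by \eqref{semicontinuity}, and we have just shown that it meets every rational supporting hyperplane.
\end{proof}

\section{Basepoints and Clifford modules}\label{s-clifford}

\begin{LE}\label{clifford}
Let $(M,\gamma)$ be a balanced sutured manifold. Suppose $T_1,\dots,T_n$ are torus components of $\partial M$ such that $T_j$ carries exactly two sutures, of slope $\mu_j$, and $\omega([T_j])\neq 0$. Then there is a graded vector space $W$ such that
\begin{equation*}
\SFH_\omega(M,\gamma)\cong W\otimes\Lambda(\xi_1,\dots,\xi_n),
\end{equation*}
where $\xi_j$ changes the $\mathbb{Z}/2$-grading and shifts the $\Spinc$ structure by the class of $\pm\mu_j$.
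\end{LE}

\begin{proof}
Take an admissible diagram. Cap off the two boundary circles that correspond to the sutures on $T_j$ by disks with basepoints $w_j$ and $z_j$. The annuli $R_-(\gamma)\cap T_j$ and $R_+(\gamma)\cap T_j$ correspond to planar components $D_j^\alpha$ and $D_j^\beta$ of the complements of the $\alpha$-curves and of the $\beta$-curves. Each contains $w_j$ and $z_j$, and neither meets the remaining boundary. Their difference is a periodic domain of the original diagram representing $\pm[T_j]$. Therefore
\begin{equation*}
s_j:=t^{\omega(D_j^\alpha)}+t^{\omega(D_j^\beta)}
\end{equation*}
is a non-zero element of $\mathbb{K}$.

Let $d$ count the index one disks $\phi$ that avoid the remaining boundary, with weight
\begin{equation*}
t^{\omega(\phi)}\prod_j U_j^{n_{w_j}(\phi)}V_j^{n_{z_j}(\phi)}.
\end{equation*}
By admissibility, the coefficient of each monomial in the $U_j$ and $V_j$ is a finite sum. The ends of the index two moduli spaces are broken disks and boundary degenerations. The only index two boundary degenerations that avoid the remaining boundary have domains $D_j^\alpha$ and $D_j^\beta$.

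Since $[T_j]\neq0$, the component of $M$ containing $T_j$ has another boundary component. So neither $D_j^\alpha$ nor $D_j^\beta$ is a whole component of the Heegaard surface. In this situation each of them is counted once modulo $2$, by \cite[Theorem 5.5]{OS-link}; see \cite[Section 5]{AE} for sutured diagrams. The weight of a broken disk depends only on its total domain, so
\begin{equation}\label{curvature}
d^2=\Big(\sum_j s_jU_jV_j\Big)\cdot\mathrm{id}.
\end{equation}

Expand $d=d_0+\sum_j(U_j\Phi_j+V_j\Psi_j)+\cdots$, where $d_0$ is the differential defining $\SFH_\omega(M,\gamma)$. The linear terms of \eqref{curvature} show that $\Phi_j$ and $\Psi_j$ are chain maps. The quadratic terms show that on homology
\begin{equation*}
\Phi_j^2=\Psi_j^2=0,\qquad \Phi_j\Psi_j+\Psi_j\Phi_j=s_j,
\end{equation*}
and that operators with different indices commute. It follows that the homology is $\ker\Phi_j\oplus\Psi_j(\ker\Phi_j)$, that $\Psi_j$ is injective on $\ker\Phi_j$, and that the other operators preserve this splitting. Take $W=\bigcap_j\ker\Phi_j$ and let $\xi_j$ act as $\Psi_j$. The statement on gradings holds because $\Psi_j$ counts index one disks that cross $z_j$ once and miss the other basepoints.
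\end{proof}

The group $H_2(X)$ is generated by the classes $[T_j]$ with the single relation $\sum_j[T_j]=0$. Since $l\ge2$, we can fix an $\omega$ with $\omega([T_j])\neq0$ for all $j$. Lemma \ref{clifford} gives
\begin{equation}\label{factor}
\SFH_\omega(X,\gamma_L)\cong W\otimes\Lambda(\xi_1,\dots,\xi_l),
\end{equation}
and then \eqref{semicontinuity} gives
\begin{equation}\label{HFL-W}
\dim\HFL(L)\ge 2^l\dim W.
\end{equation}

Let $\Pi$ be the convex hull of the support of $W$. By Proposition \ref{extreme} and \eqref{factor}, after translating the grading of $W$, the polytope $\Pi_L$ is the Minkowski sum of $\Pi$ and the segments $[-\mu_j/2,\mu_j/2]$. So \eqref{OS} becomes
\begin{equation}\label{norm}
x(h)=-2\min_\Pi h.
\end{equation}
For $h\neq0$ let $F_h$ be the face of $\Pi$ on which $h$ is minimal, and let $W_h\neq 0$ be the part of $W$ supported on $F_h$. If $\Sigma$ is a standard surface dual to a positive multiple of $h$, then Proposition \ref{extreme} and \eqref{factor} imply
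\begin{equation}\label{face}
\dim\SFH_\omega(X_\Sigma)=2^{\,\#\{j\,:\,h(\mu_j)=0\}}\dim W_h.
\end{equation}

We will need two sutured manifolds that are close to products. Let $R$ be a compact oriented surface without closed components.

\begin{LE}\label{models}
\begin{enumerate}
\item Let $Q$ be the product sutured manifold $R\times[0,1]$ with one suture replaced by three parallel copies. Then $\dim\SFH_\omega(Q)$ is even for every $\omega$.
\item Let $P$ be obtained from the product sutured manifold $R\times[0,1]$ by removing a neighborhood of $c\times\{1/2\}$, where $c\subset R$ is a simple closed curve, and placing two sutures of some slope $\mu$ on the new boundary torus $T$. If $\mu$ has infinite order in $H_1(P)$ and $\omega([T])\neq0$, then $\dim\SFH_\omega(P)$ is divisible by $4$.
\end{enumerate}
\end{LE}

\begin{proof}
We may assume $R$ is connected. By \cite{FJR}, the graded Euler characteristic of $\SFH(M,\gamma)$ is the maximal abelian torsion of $(M,R_-(\gamma))$. If this pair collapses to a relative complex with equally many $1$-cells and $2$-cells and no other cells, then the torsion is the determinant of the boundary map over $\mathbb{Z}[H_1(M)]$. We write $\doteq$ for equality up to multiplication by an element of $\pm H_1(M)$.

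In both cases $R_-$ is the disjoint union of a copy of $R$ and an annulus. In the first case let $\mu$ be the core of this annulus. The pair $(Q,R_-)$ collapses to a cylinder joining $\mu$ to $R$. The cylinder has one $1$-cell $u$ and one $2$-cell with boundary $(1-\mu)u$. So the graded Euler characteristic is $\doteq1-\mu$. Its coefficients add up to zero, which proves (1).

The manifold $P$ is the union of $R\times[0,1]$ and a thickened torus along an annulus with core $c$. So $(P,R_-)$ collapses to a torus attached to $R$ along $c$, together with a cylinder joining the annulus in $R_-$ to this torus. The torus has one $1$-cell $v$ and one $2$-cell with boundary $(1-c)v$. The cylinder has one $1$-cell $u$ and one $2$-cell whose boundary is $(1-\mu)u$ plus a multiple of $v$. The matrix is triangular, so the graded Euler characteristic is $\doteq(1-\mu)(1-c)$.

On the other hand $\SFH_\omega(P)\cong W'\otimes\Lambda(\xi)$ by Lemma \ref{clifford}. Since $\mu$ has infinite order, $1-\mu$ is not a zero divisor. Hence the graded Euler characteristic of $W'$ is $\doteq1-c$, and $\dim W'$ is even. This proves (2).
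\end{proof}

\section{Annuli and norm-minimizing surfaces}\label{s-annuli}

In this section we treat the case in which the classes of a separating system fail to subdivide the face $F_b$.

\begin{PR}\label{annuli}
Suppose $(b;a_1,\dots,a_k)$ is a separating system with $k\ge 1$ and every $a_j$ is constant on $F_b$. Then there are a standard surface $\Sigma_0$ dual to a positive multiple of $b$ and pairwise disjoint annuli $A_1,\dots,A_k$ in $X$ with the following properties. One boundary circle of $A_j$ is an essential curve on $T_j$, the other lies in the interior of $\Sigma_0$, and the interior of $A_j$ misses $\Sigma_0\cup\partial X$.
\end{PR}

\begin{proof}
We first choose a generic combination of the $a_j$. For a non-empty $J\subset\{1,\dots,k\}$, let $Z_J$ be the set of vectors $(c_1,\dots,c_k)\in\mathbb{R}^k$ for which some real class of norm zero agrees with $c_ja_j$ on $T_j$ for each $j\in J$ and vanishes on all the other boundary tori. The classes of norm zero form a linear subspace, so $Z_J$ is a linear subspace. By Lemma \ref{standard}, it does not contain the $j$-th basis vector when $j\in J$. Hence we can choose non-zero integers $c_j$ such that $(c_1,\dots,c_k)$ lies in none of the $Z_J$. Put $a=\sum_jc_ja_j$.

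The class $a$ is constant on $F_b$. By \eqref{norm}, after replacing $b$ by a large positive multiple we have
\begin{equation}\label{linear}
x(b+a)+x(b-a)=x(2b).
\end{equation}
Call a boundary torus \emph{active} if $b$ does not vanish on it. We may also assume that on each active torus the restrictions of $b+a$ and $b-a$ are non-zero and are not negative multiples of each other.

Let $S_\pm$ be standard surfaces dual to $b\pm a$. By Definition \ref{system}(3), their boundaries lie on $T_1,\dots,T_k$ and on the active tori. On an active torus we take the boundary curves to be straight in a flat metric, and disjoint if they are parallel. On $T_j$ with $j\le k$, the two surfaces have the same positive number of boundary curves, with the same slope and opposite orientations. We put these two families of curves in disjoint annuli of $T_j$.

The surfaces $S_\pm$ are incompressible and $X$ is irreducible. So after an isotopy rel boundary they are transverse, and no circle of $S_+\cap S_-$ bounds a disk in either of them. Every such circle is then homotopically non-trivial in $X$. Consider
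\begin{equation*}
G=S_+\cup S_-\cup T_1\cup\dots\cup T_k.
\end{equation*}

We claim that each component of $G$ containing one of $T_1,\dots,T_k$ meets an active torus. Suppose $G_0$ is a component for which this fails, and let $J$ be the set of $j\le k$ with $T_j\subset G_0$. The surface $S_+\cap G_0$ is a union of components of $S_+$. Its dual class $a'$ agrees with $c_ja_j$ on $T_j$ for $j\in J$ and vanishes on the other boundary tori. A class is determined by its restriction to $\partial X$, so $S_-\cap G_0$ is dual to $-a'$. By the triangle inequality,
\begin{equation*}
x(2b)\le x(b+a-a')+x(b-a+a')\le-\chi(S_+\setminus G_0)-\chi(S_-\setminus G_0).
\end{equation*}
Every component of $S_\pm$ has $\chi\le0$. Comparing with \eqref{linear}, we get $\chi(S_+\cap G_0)=0$, and hence $x(a')=0$. This means that $(c_1,\dots,c_k)\in Z_J$, a contradiction. The claim is proved.

Let $S$ be the oriented cut-and-paste sum of $S_+$ and $S_-$. Its boundary curves are essential, and they are coherently oriented on each active torus. In particular $S$ has no disk component. It has no sphere component either, since an innermost disk on such a sphere would be a disk in $S_\pm$ bounded by a circle of $S_+\cap S_-$.

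For each $j\le k$, join the curves of $S_+$ on $T_j$ to those of $S_-$ by nested annuli, and push these annuli into a collar of $T_j$. We call them \emph{tubes}. The resulting oriented surface $\widehat S$ is dual to $2b$ and misses $T_1,\dots,T_k$. Each of its components has $\chi\le0$, and $-\chi(\widehat S)=x(2b)$ by \eqref{linear}.

Let $\Sigma_0$ be the union of the components of $\widehat S$ that have boundary. It is still dual to $2b$. It follows that $\Sigma_0$ is standard and that all the closed components of $\widehat S$ are tori.

It remains to find the annuli. Each circle of $S_+\cap S_-$ leaves two copies on $\widehat S$, and these cobound a thin annulus. In the collar of $T_j$ there is also an annulus from $T_j$ to the core of the nearest tube, and an annulus between the cores of any two consecutive tubes. Together these form a family $\mathcal{A}$ of disjoint annuli. Their interiors miss $\widehat S$, and their cores are homotopically non-trivial in $X$.

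Let $\Gamma$ be the union of $T_1,\dots,T_k$, the closed components of $\widehat S$, and those annuli of $\mathcal{A}$ that have at least one boundary circle on one of these tori. Let $\Gamma_0$ be a component of $\Gamma$ containing one of $T_1,\dots,T_k$. We claim that $\Gamma_0$ meets $\Sigma_0$.

Suppose it does not. Cut $S_\pm$ along $S_+\cap S_-$, and consider the pieces from which the closed surfaces in $\Gamma_0$ are built. None of these pieces meets an active torus or an arc of $S_+\cap S_-$. If one of them is adjacent to a circle of $S_+\cap S_-$, then all the pieces adjacent to that circle belong to $\Gamma_0$. If one of them meets $T_i$ with $i\le k$, then $T_i\subset\Gamma_0$; and if $T_i\subset\Gamma_0$, then all the pieces meeting $T_i$ belong to $\Gamma_0$. So these pieces and the tori $T_i\subset\Gamma_0$ form a union of components of $G$ that misses the active tori. This contradicts the first claim.

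On each torus in $\Gamma_0$, the attaching circles of the annuli are disjoint and essential, hence parallel. So a regular neighborhood of $\Gamma_0$ in $X$ cut along $\Sigma_0$ is a circle bundle over a connected compact surface $B$. Each $T_j\subset\Gamma_0$ is the preimage of a boundary circle of $B$. The intersection of the neighborhood with $\Sigma_0$ is the preimage of a non-empty collection of intervals in the other boundary circles.

Cutting a connected surface along an arc between two different boundary circles leaves it connected. So we can join the circles corresponding to the tori $T_j\subset\Gamma_0$ to one of these intervals by pairwise disjoint arcs. The preimages of these arcs, taken over all the components $\Gamma_0$, are the annuli $A_j$.
\end{proof}

\begin{PR}\label{constant}
Under the hypotheses of Proposition \ref{annuli} we have $\dim W_b\ge2^k$.
\end{PR}

\begin{proof}
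Let $q$ be the number of tori $T_m$ such that $b$ does not vanish on $T_m$ but $b(\mu_m)=0$. Let $r$ be the number of indices $m>k$ such that $b$ vanishes on $T_m$. Then $b$ is zero on exactly $k+q+r$ meridians.

We build a surface $\Sigma$ out of disjoint sheets. Start with $q+1$ parallel copies of $\Sigma_0$. They bound $q$ product regions $Q_1,\dots,Q_q$. Shorten the annuli $A_j$ so that they end on the outermost sheets.

Now do the following for $j=1,\dots,k$ in turn. Let $\Sigma'$ be the sheet on which $A_j$ ends. Take a collar of $\Sigma'$ on the side of $A_j$, and let $P_j$ be its union with a thin regular neighborhood of $A_j\cup T_j$. The frontier of $P_j$ consists of $\Sigma'$ and one more surface. This surface is obtained from a parallel copy of $\Sigma'$ by replacing an annulus with an annulus. Add it as a new sheet, oriented like $\Sigma'$, and shorten the remaining annuli so that their interiors miss $P_j$.

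Every sheet has the same homology class and Euler characteristic as $\Sigma_0$, has boundary parallel to $\partial\Sigma_0$, and has no closed components. So the union $\Sigma$ of the sheets is a standard surface dual to a positive multiple of $b$.

On the $i$-th of the $q$ tori that $\Sigma$ meets in meridians, place both sutures in one of the annuli in which $Q_i$ meets that torus. After decomposition this annulus carries three parallel sutures. Every other annulus between consecutive curves of $\partial\Sigma$ carries one. Thus
\begin{equation*}
X_\Sigma=P_1\sqcup\dots\sqcup P_k\sqcup Q_1\sqcup\dots\sqcup Q_q\sqcup X',
\end{equation*}
where $P_j$ and $Q_i$ are of the two types in Lemma \ref{models} with $R\cong\Sigma_0$, and $X'$ contains the $r$ remaining tori on which $b$ vanishes. The hypotheses of Lemma \ref{models}(2) hold for $P_j$, because $\omega([T_j])\neq0$ and $\mu_j$ has infinite order in $H_1(X)$.

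By Proposition \ref{extreme} we have $\SFH_\omega(X_\Sigma)\neq0$, so each piece has non-zero twisted homology. By Lemmas \ref{models} and \ref{clifford}, the dimension is at least $4$ for $P_j$, at least $2$ for $Q_i$, and at least $2^r$ for $X'$. Now \eqref{face} gives
\begin{equation*}
2^{k+q+r}\dim W_b=\dim\SFH_\omega(X_\Sigma)\ge4^k\,2^q\,2^r.\qedhere
\end{equation*}
\end{proof}

\section{Faces and Dehn surgeries}\label{s-faces}

\begin{PR}\label{faces}
If $(b;a_1,\dots,a_k)$ is a separating system, then $\dim W_b\ge2^k$.
\end{PR}

\begin{proof}
We use induction on $k$. The case $k=0$ says that $W_b\neq0$. If $k\ge1$ and every $a_j$ is constant on $F_b$, we apply Proposition \ref{constant}.

Otherwise we may assume that $a_k$ is not constant on $F_b$. For a large integer $N$ put $b_\pm=Nb\pm a_k$. The faces $F_{b_+}$ and $F_{b_-}$ are the subsets of $F_b$ on which $a_k$ is minimal and maximal, so they are disjoint.

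The classes $b_\pm$ vanish on $T_1,\dots,T_{k-1}$ and do not vanish on $T_k$. Since $N$ is large, for $m>k$ they vanish on $T_m$ only if $b$ does. Hence $(b_\pm;a_1,\dots,a_{k-1})$ are separating systems, and
\begin{equation*}
\dim W_b\ge\dim W_{b_+}+\dim W_{b_-}\ge2^{k-1}+2^{k-1}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{system-bound}]
The first inequality follows from \eqref{HFL-W} and Proposition \ref{faces}. If $x(b)>0$, then $F_b$ and $F_{-b}$ are disjoint by \eqref{norm}. The tuple $(-b;a_1,\dots,a_k)$ is also a separating system, so $\dim W\ge2^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=b_1(Y)$. We may assume $n\ge1$. Identify $H^1(Y;\mathbb{Q})$ with the subspace $V\subset H^1(X;\mathbb{Q})$ of classes that are zero on all the surgery slopes. The image of $V$ in $H^1(T_j;\mathbb{Q})$ has dimension at most one. So there is a linear function $f_j$ on $V$ whose kernel consists of the classes that vanish on $T_j$.

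The functions $f_1,\dots,f_l$ have no common zero other than $0$. After reordering the components, we may assume that $f_1,\dots,f_n$ is a basis of $V^*$. Let $a_1,\dots,a_n$ be non-zero integral multiples of the elements of the dual basis. For $i,j\le n$, the class $a_j$ vanishes on $T_i$ if and only if $i\neq j$.

Suppose first that $n=l$. Then $(a_l;a_1,\dots,a_{l-1})$ is a separating system, and $x(a_l)>0$ by Lemma \ref{standard}. Theorem \ref{system-bound} gives $\dim\HFL(L)\ge2^{2l}$.

Now suppose that $n<l$. For each $m>n$ with $f_m\neq0$, choose an index $j\le n$ with $f_m(a_j)\neq0$. Let $I$ be the set of chosen indices, and put $I=\{n\}$ if there are none. Then $1\le|I|\le l-n$. After reordering again we have $I=\{k+1,\dots,n\}$ with $k\ge2n-l$.

Let $b$ be a generic integral combination of $a_{k+1},\dots,a_n$. It vanishes on $T_1,\dots,T_k$. For $m>k$ it vanishes on $T_m$ only if $f_m=0$, and in that case every $a_j$ vanishes on $T_m$. So $(b;a_1,\dots,a_k)$ is a separating system, and Theorem \ref{system-bound} gives
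\begin{equation*}
\dim\HFL(L)\ge2^{l+k}\ge2^{2n}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (1), zero surgery on all the components gives $b_1=l$. In the first case of (2), zero surgery on the sublink and meridional surgery on the remaining component give $b_1=l-1$. If all the linking numbers are equal to $p$, then $p$-surgery on every component has a linking matrix of rank at most one, so $b_1\ge l-1$. In each case the bound follows from Theorem \ref{main}.
\end{proof}

\end{document}
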